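\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, stmaryrd, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\gotho}{\mathfrak{o}}
\newcommand{\gothm}{\mathfrak{m}}
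\newcommand{\ps}[1]{\llbracket #1 \rrbracket}
\newcommand{\ol}{\overline}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Herbrand functions for imperfect residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We attach a sequence of Herbrand functions to any finite separable extension
of complete discretely valued fields, of equal or mixed characteristic and with
arbitrary residue fields. When the residue field is perfect, only the first
is nontrivial, and it is the usual one. The construction rests on a structure
theorem: at every radius, the components of the logarithmic Abbes-Saito spaces
are polydiscs, and their reductions are isogenies of vector groups.
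We deduce an exact form of Hilbert's formula for the different, and
analogues of Herbrand's theorem on passage to subgroups and quotients.
\end{abstract}

\section*{Introduction}

In this paper, we construct Herbrand functions for a finite separable extension
$L/K$ of complete discretely valued fields of residue characteristic $p>0$, with
no hypothesis on the residue field. When the residue field is perfect, one
piecewise linear function organizes the ramification theory of $L/K$
\cite[Chapter~IV]{serre}. It converts the upper numbering into the lower numbering,
it describes how the upper numbering restricts from $G_K$ to $G_L$, and it computes
the different.

For general residue fields, the upper numbering itself is available.
Abbes and Saito \cite{as1} defined it using the connected components of certain
affinoid spaces. In equal characteristic, Kedlaya \cite{kedlaya} defined it using
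the convergence of Taylor isomorphisms, and proved that its conductors are integers
and its graded pieces are elementary abelian; Xiao \cite{xiao} showed that
Kedlaya's filtration is the logarithmic one of Abbes-Saito. These constructions
do not restore the rest of the classical theory, whose breakdown is
described in \cite[\S 4]{xiao-zhukov}. New invariants are needed, because the
filtered Galois group does not even determine the different
(Example~\ref{ex:hidden}).

We find these invariants in the shape of the Abbes-Saito spaces. Our main result
(Theorem~\ref{T:polydisc}) is that each component of the logarithmic space of
radius $r$ is a polydisc, and that its reduction maps to affine space by an
isogeny of vector groups. As $r$ grows, the polydisc shrinks at rates
$1/q_1(r), 1/q_2(r), \dots$ in its various directions. The $q_i(r)$ are powers of
$p$, and for $L/K$ Galois with group $G$, they factor the order of the
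ramification group $G^r$. The Herbrand functions are the integrals
$\psi_i$ of these rates. If $e$ is the ramification index, $\mathfrak{D}_{L/K}$ is
the different, and $v$ is the normalized valuation of $K$, then Hilbert's
formula becomes (Theorem~\ref{T:hilbert})
\[
v(\mathfrak{D}_{L/K}) = 1 - \frac{1}{e} + \int_0^\infty \sum_i
\left(1 - \frac{1}{q_i(r)}\right) dr, \qquad \prod_i q_i(r) = \# G^r.
\]
The $\psi_i$ also determine each elementary divisor of the module of logarithmic
differentials up to a factor $p/(p-1)$ (Theorem~\ref{T:differentials}).
They compare the upper numbering with the lower numbering, and with the upper
numbering of $G_L$, by inclusions which reduce to the classical equalities
when the residue field is perfect (Theorem~\ref{T:herbrand}). In equal
characteristic, with a finite $p$-basis, we recover equalities by using polydiscs
themselves as indices. This gives a single filtration which is compatible with
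both subgroups and quotients, and which contains both the upper and the lower
numbering (Corollary~\ref{C:exact}). We do not obtain this last statement in mixed
characteristic.

For monogenic extensions, the spaces in question are unions of discs and
much of the classical theory survives; see \cite{as1, spriano}, and see
\cite{temkin} for the Herbrand function as the profile of a map of discs.
For general extensions, the reduction is \'etale from the highest break onward,
and in that range its group structure is due to Saito
\cite{saito-cc, saito3, saito-graded}, following \cite{as2}. We borrow from
\cite{saito-graded} the idea of producing the group law by lifting translations.
Below the highest break the reduction is inseparable, and we know of no earlier
general description of it. We lift translations by a different method, a
substitute for the Taylor isomorphism which works in either characteristic.
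As for the different, Hyodo \cite{hyodo} bounded it on both sides, for abelian
extensions of higher local fields, in terms of the breaks given by class field
theory; our formula identifies the gap in each bound of this shape
(Corollary~\ref{C:hyodo}). A correction term for Hilbert's formula in the
\emph{lower} numbering was found by de Smit \cite{desmit}.

\section{Truncated algebras and weighted dilations}

We first collect the algebra needed for one step of our construction.

\setcounter{theorem}{0}
\begin{notation}
Let $K$ be a complete discretely valued field with residue field $k$ of
characteristic $p>0$, uniformizer $\pi$, and valuation normalized by $v(\pi)=1$.
Let $C$ be the completion of an algebraic closure of $K$, let $\kappa$ be its residue
field, and fix compatible powers $\pi^r \in C$ for $r \in \QQ$.
Finite extensions $M$ of $K$ are taken inside $C$, and are not assumed separable
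unless we say so. Write $\gotho_M, \gothm_M, k_M$ for the valuation ring,
its maximal ideal, and the residue field; the ring $\gotho_M$ is finite over
$\gotho_K$ because $K$ is complete.

The valuation of a tuple is the least valuation of its entries.
Put $B(s) = \{z \in C^n: v(z) \geq s\}$, $\BB = B(0)$, and
$\BB^\circ = \{z \in C^n : v(z) > 0\}$. A bar denotes reduction modulo $\gothm_C$;
for a reduced affinoid $X$, it denotes the canonical reduction $\ol{X}$,
an affine scheme over $\kappa$.
\end{notation}

\begin{remark} \label{R:constant}
The reduction of a connected affinoid is connected. Hence if a power-bounded function
on a connected affinoid takes finitely many values modulo $\gothm_C$, it takes only one.
\end{remark}

\subsection{Truncated algebras}

\begin{defn}
A \emph{type} is a nonincreasing sequence $q = (q_1, q_2, \dots)$ of powers of $p$,
almost all equal to $1$. A local $\kappa$-algebra $(A, \gothm)$ is
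\emph{truncated of type $q$} if it is isomorphic to
$\kappa\ps{z_1,\dots,z_n}/(z_1^{q_1}, \dots, z_n^{q_n})$ for $n$ large.
In this case, let $A^{p^a}$ be the subspace of $p^a$-th powers, and let
$\gothm^{[p^a]}$ be the ideal generated by the $p^a$-th powers of elements of
$\gothm$. Then
\begin{equation} \label{eq:dims}
\dim_\kappa A/\gothm^{[p^a]} = \prod_i \min\{q_i, p^a\}, \qquad
\dim_\kappa A^{p^a} = \prod_i \max\{q_i/p^a, 1\}.
\end{equation}
The first of these quantities, as a function of $a$, determines $q$. We write
$q' \preceq q$ if $\prod_i \min\{q'_i, p^a\} \leq \prod_i \min\{q_i, p^a\}$ for
all $a$. This is a partial order, and only finitely many types lie below a given one.
\end{defn}

\begin{lemma} \label{L:truncated}
The following algebras are truncated:
\begin{enumerate}
\item[(a)] the local ring at the identity of a finite group scheme over $\kappa$;
\item[(b)] the local rings of $(l \otimes_k \kappa)[w]/(w^e - \alpha \otimes \beta)$,
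for $l/k$ a finite field extension, $e \geq 1$, $\alpha \in l^*$, and
$\beta \in \kappa^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), see \cite[\S 14.4]{waterhouse}. For (b), we use the fact that a finite
purely inseparable field extension becomes a truncated algebra after base change to an
algebraically closed field \cite{rasala}. By passing to the maximal separable
subextension, we get the same for the local rings of the base change of any finite
field extension. Let $\kappa'$ be an algebraic closure of the rational function field
$\kappa(s)$. After extending scalars to $\kappa'$ and rescaling $w$, the algebra in (b)
becomes $l' \otimes_{k(s)} \kappa'$, where $l' = l(s)[w]/(w^e - \alpha s)$ is a field by
Eisenstein's criterion. Its local rings are thus truncated over $\kappa'$, and an
isomorphism of finite dimensional algebras descends to $\kappa$ by the Nullstellensatz.
\end{proof}

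\subsection{Homogeneous coverings}

\begin{defn}
A morphism $h: X \to \Aff^n_\kappa$ is \emph{homogeneous} if for each $c \in \kappa^n$,
there is a $\kappa$-morphism $\tau: X \to X$ with $h \circ \tau = h + c$.
A \emph{vector group} is an algebraic group over $\kappa$ isomorphic to a power of
$\GG_a$. Any smooth connected commutative affine group killed by $p$ is a vector group
\cite[Chapter~VII, Proposition~11]{serre-groups}.
\end{defn}

\begin{prop} \label{P:group}
Let $X$ be a normal irreducible variety, let $h: X \to \Aff^n_\kappa$ be finite and
homogeneous, and choose $x_0 \in h^{-1}(0)$. Then $X$ has the structure of a vector
group with identity $x_0$, for which $h: X \to \GG_a^n$ is an isogeny. Every
$\tau: X \to X$ for which $h \circ \tau - h$ is constant is a translation.
\end{prop}
\begin{proof}
Each such $\tau$ is finite of degree $1$, hence an automorphism; let $\calG$ be the
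group they form. It acts on the normalization $X'$ of $\mathbb{P}^n$ in $\kappa(X)$, and
preserves the pullback $E$ of the hyperplane at infinity. Choose $m \geq 1$ so that
$\Lambda = H^0(X', \calO(mE))$ generates $\kappa[X]$. Then $\calG$ consists of the
elements of $\GL(\Lambda)$ which preserve the kernel of $\Sym \Lambda \to \kappa[X]$ and
carry each $h_i$ into $h_i + \kappa$. It is thus a closed subgroup of $\GL(\Lambda)$,
to which we give the reduced structure.

The homomorphism $\calG \to \GG_a^n$ taking $\tau$ to $h \circ \tau - h$ is surjective.
Its kernel consists of automorphisms of a finite field extension, so is finite.
The identity component $\calG^\circ$ therefore surjects onto $\GG_a^n$. On
$\calG^\circ$, the commutator and the $p$-th power map have finite connected image, so
they are trivial. Hence $\calG^\circ$ is a vector group.

Each orbit of $\calG^\circ$ surjects onto $\Aff^n$, so is open in $X$; hence there is
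only one orbit. Since $\calG^\circ$ is commutative, the stabilizer subgroup scheme of
$x_0$ acts trivially on $X$, hence on $\Lambda$, and so is trivial.
Thus $\tau \mapsto \tau(x_0)$ is an isomorphism $\calG^\circ \to X$, and it makes
$h$ a homomorphism. Finally, for $\tau \in \calG$, the morphism $x \mapsto \tau(x) - x$
takes values in a fibre of $h$, so is constant.
\end{proof}

\subsection{Weighted dilations}

The operations in this subsection are modeled on the Tschirnhausen transformations and
weighted blowups used in resolution of singularities.

\begin{defn}
Let $q$ be a type with $q_{n+1} = 1$. Give the monomial $z^I$ in $z_1, \dots, z_n$ the
\emph{weight} $|I| = \sum_j I_j/q_j$. A tuple $H \in \gotho_M\ps{z}^n$ with $H(0)=0$
is \emph{prepared of type $q$} if for each $i$, we have $\ol{H}_i = z_i^{q_i}$, and the
coefficient of $z^{q_i I}$ in $H_i$ vanishes whenever $0 < |I| < 1/q_i$.
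A \emph{coordinate change} is a tuple $\phi \in \gotho_M[z]^n$ with $\phi(0) = 0$
and linear part in $\GL_n(\gotho_M)$. It defines an automorphism of $\BB^\circ$
which preserves $B(s)$ for each $s>0$.
\end{defn}

\begin{lemma} \label{L:prepare}
Suppose that $H \in \gotho_M\ps{z}^n$ satisfies $H(0)=0$, and that
$\kappa\ps{z}/(\ol{H})$ is truncated of type $q$. After a finite extension of $M$, there
exist a coordinate change $\phi$ and a matrix $\Theta \in \GL_n(\gotho_M\ps{z})$ such
that $\Theta \cdot (H \circ \phi)$ is prepared of type $q$.
\end{lemma}
\begin{proof}
Any two surjections from $\kappa\ps{z}$ onto a finite local algebra differ by an
automorphism, so some automorphism carries $(\ol{H})$ to $(z_1^{q_1}, \dots, z_n^{q_n})$.
These ideals contain a power of the maximal ideal, so we may take the automorphism to be
given by polynomials. After enlarging $M$, it lifts to a coordinate change. Two minimal
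generating sets of an ideal of $k_M\ps{z}$ differ by an invertible matrix, which also
lifts. We may thus assume $\ol{H}_i = z_i^{q_i}$.

Now put $\phi_i = z_i + \sum_{0 < |I| < 1/q_i} a_{i,I} z^I$, with finitely many
indeterminates $a_{i,I}$. The coefficient of $z^{q_i I}$ in $H_i \circ \phi$ is a
polynomial in these, congruent to $a_{i,I}^{q_i}$ modulo $\gothm_M$. Together with a
uniformizer of $M$, these coefficients form a system of parameters of
$\gotho_M\ps{a}$. The quotient by the coefficients is therefore a nonzero finite flat
local $\gotho_M$-algebra, so they have a common zero with entries in the maximal ideal
of a finite extension of $M$. For this choice, $H \circ \phi$ is prepared.
\end{proof}

\begin{lemma} \label{L:dilate}
Let $H$ be prepared of type $q$, write $H_i = \sum_I c_{i,I} z^I$, and put
\[
\epsilon = \min\left\{ \frac{v(c_{i,I})}{1-|I|} : |I| < 1, \ 1 \leq i \leq n \right\}
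\in \QQ_{>0} \cup \{\infty\}.
\]
For rational $\eta$ with $0 < \eta \leq \epsilon$, put
$\Delta_\eta = \diag(\pi^{\eta/q_1}, \dots, \pi^{\eta/q_n})$.
\begin{enumerate}
\item[(a)] The tuple $\pi^{-\eta} H \circ \Delta_\eta$ has integral coefficients tending
to $0$. Its reduction $h$ has the form $h_i = z_i^{q_i} + \rho_i$, where $\rho_i$
involves only monomials of weight less than $1$. We have $\rho = 0$ if and only if
$\eta < \epsilon$. The tuple and its reduction define finite flat maps of degree
$\prod_i q_i$.
\item[(b)] We have $\{z \in \BB^\circ: v(H(z)) \geq \eta\} = \Delta_\eta \BB$.
\item[(c)] Suppose that $\eta = \epsilon$, and that the local ring $A$ of
$\kappa[z]/(h)$ at the origin is truncated of type $q'$. Then $q' \preceq q$ and
$q' \neq q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficient of $z^I$ in $\pi^{-\eta} H_i \circ \Delta_\eta$ has valuation
$v(c_{i,I}) + \eta(|I|-1)$. This gives all of (a) but the last sentence.
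Call $z^I$ \emph{standard} if $I_j < q_j$ for all $j$. By filtering by weight, we see
that the standard monomials form a basis of $\kappa[z]$ over $\kappa[h]$. This basis
lifts to restricted power series by completeness, proving (a).

For (b), take $z \in \BB^\circ$ and put $\mu = \min_j q_j v(z_j) > 0$. If
$\mu \geq \eta$, then $z \in \Delta_\eta \BB$, and $v(H(z)) \geq \eta$ by (a). Otherwise,
choose $i$ attaining the minimum. Each term of $H_i(z)$ other than the one in
$z_i^{q_i}$ has valuation at least $v(c_{i,I}) + |I|\mu$. This exceeds $\mu$: for
$|I|<1$ because $\mu < \epsilon$, and for $|I| \geq 1$ because $v(c_{i,I}) > 0$.
Hence $v(H_i(z)) = \mu < \eta$.

For (c), induction on the weight shows that $A/\gothm^{[p^a]}$ is spanned by the $z^I$
with $I_j < \min\{q_j, p^a\}$ for all $j$. By \eqref{eq:dims}, $q' \preceq q$.
Suppose that $q' = q$. Then $A = \kappa[z]/(h)$ by comparing dimensions, so the standard
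monomials are a basis of $A$. Fix $i$. The standard monomials of the form $z^{q_i I}$
lie in $A^{q_i}$, and by \eqref{eq:dims} there are enough of them to span it.
Now $\rho_i$ is a combination of standard monomials, and
$\rho_i = -z_i^{q_i} \in A^{q_i}$. Hence $\rho_i$ involves only monomials $z^{q_i I}$,
and so $\rho_i = 0$ because $H$ is prepared. As this holds for all $i$, it contradicts (a).
\end{proof}

\section{The polydisc theorem}

In this section, we determine the logarithmic Abbes-Saito spaces by repeating
Lemmas~\ref{L:prepare} and~\ref{L:dilate}. The main point is to check that after each
dilation, we again have a truncated algebra.

\setcounter{theorem}{0}
\begin{hypothesis}
For the rest of the paper, let $L/K$ be a finite separable extension, with ramification
index $e$, residue field $l$, and uniformizer $\pi_L$. Write $G_K^r$ for the
\emph{logarithmic} filtration of \cite{as1} on $G_K = \Gal(K^{\sep}/K)$, and put
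$N(r) = [G_K^r: G_K^r \cap G_L]$. When $L/K$ is Galois with group $G$, write $G^r$ for
the image of $G_K^r$, so that $N(r) = \# G^r$. Except in integrals, $r$ denotes a
positive rational number.
\end{hypothesis}

\subsection{Setup}

\begin{defn} \label{D:setup}
Choose $\alpha_2, \dots, \alpha_n$ which together with $\pi_L$ generate $\gotho_L$ over
$\gotho_K$, and put $u_0 = \pi/\pi_L^e$. Define
\[
R_0 = \gotho_K[t, u^{\pm 1}, x_2, \dots, x_n]/(ut^e - \pi), \qquad
\xi: R_0 \to \gotho_L, \quad (t,u,x) \mapsto (\pi_L, u_0, \alpha).
\]
Let $R$ be the completion of $R_0$ at $\xi^{-1}(\gothm_L)$. Since $R/(t)$ is regular of
dimension $n$, the ring $R$ is regular of dimension $n+1$. The kernel of
$\xi: R \to \gotho_L$ is thus generated by $n$ elements $f_1, \dots, f_n$, which we take
in $R_0$. Via $S_i \mapsto f_i$, the ring $R$ is finite free over
$\gotho_K\ps{S_1, \dots, S_n}$. Base change to the polydisc $B(r)$ with coordinates $S$
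gives an affinoid $Y^r$, finite flat over $B(r)$. Its points are the local
$\gotho_K$-homomorphisms $b: R \to \gotho_C$ with $v(b(f)) \geq r$.
\end{defn}

\begin{remark} \label{R:as}
Eliminating $u$ identifies $Y^r$ with the space of \cite[\S 3.2]{as1} for the generators
$\pi_L, \alpha$, with logarithmic condition on $\pi_L$. Its fibre over $0$ is the reduced
set of $K$-embeddings $L \to C$. Two embeddings lie in the same connected component of
$Y^r$ if and only if they lie in the same orbit of $G_K^r$
\cite[Theorem~3.11, Remark~3.13]{as1}. We will also use that $G_K^r$ is contained in the
wild inertia group, and that $G_L^{er} \subseteq G_K^r$ \cite[Proposition~3.15]{as1}.
\end{remark}

\begin{lemma} \label{L:lift}
Let $M$ be a finite extension of $L$, with uniformizer $\pi_M$. There exist a finite
local $R$-algebra $R'$, free over $\gotho_K\ps{S}$, an element $\varpi \in R'$, and a
surjection $\xi': R' \to \gotho_M$ extending $\xi$, such that $\ker \xi' = (f)$,
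$\xi'(\varpi) = \pi_M$, and $\pi$ is a unit times a power of $\varpi$.

For any such data, form $Y'^r$ from $R'$ as in Definition~\ref{D:setup}. Then the
connected component of $\xi'$ in $Y'^r$ surjects onto $B(r)$, and each of its points $b$
satisfies
\begin{equation} \label{eq:close}
b \equiv \xi' \pmod{\gothm_C}, \qquad b(\varpi)/\pi_M \equiv 1 \pmod{\gothm_C}.
\end{equation}
\end{lemma}
\begin{proof}
Apply Definition~\ref{D:setup} to $M/L$, whose ramification index we call $e'$; no
separability is needed here. This writes $\gotho_M$ as the quotient of a completion of
$\gotho_L[\varpi, w^{\pm 1}, X_2, \dots, X_m]/(w \varpi^{e'} - \pi_L)$ by $m$ elements.
Lift these to
\[
g_1, \dots, g_m \in R_0[\varpi, w^{\pm 1}, X_2, \dots, X_m]/(w \varpi^{e'} - t).
\]
The completion of this ring at the preimage of $\gothm_M$ has dimension $n+m+1$; let
$R'$ be its quotient by $(g)$. Then $R'/(f) = \gotho_M$ and $\dim R' \geq n+1$, so $R'$ is
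regular with parameters $f, \varpi$. Since $R'/(\pi, f)$ is finite over $k$, the ring
$R'$ is finite over $\gotho_K\ps{S}$, and it is free because it is Cohen-Macaulay.

Each component of $Y'^r$ is finite flat over $B(r)$, so surjects onto it. For
$a \in R'$, the residue of $b(a)$ is the image of the residue of $a$ under one of the
finitely many $k$-embeddings $k_M \to \kappa$. A fixed power of $b(\varpi)/\pi_M$ has the
form $b(a)/\xi'(a)$ for a fixed unit $a$, so it too has finitely many possible residues.
Remark~\ref{R:constant} now gives \eqref{eq:close}.
\end{proof}

\subsection{Presentations}

\begin{defn} \label{D:taylor}
Make $\BB^\circ$ into a group by setting $1 + (y * y')_1 = (1+y_1)(1+y'_1)$ and
$(y*y')_i = y_i + y'_i$ for $i>1$. It acts on the $\gotho_C$-points of $R_0$ by
\[
(t,u,x_i) \cdot y = (t(1+y_1),\ u(1+y_1)^{-e},\ x_i + y_i).
\]
Let $\Phi \in R_0\ps{y}^n$ be the expansion of $f((t,u,x) \cdot y)$, and put
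\[
F = \xi(\Phi) \in \gotho_L\ps{y}^n, \qquad \calP_{L/K} = \gotho_L\ps{y}/(F).
\]
Thus $F(y)$ is the value of $f$ at $\xi \cdot y$, and $F(0)=0$.
\end{defn}

The ring $\calP_{L/K}$ is the local ring along the diagonal of the logarithmic
self-product of $\gotho_L$ over $\gotho_K$. Here is what we need about it.

\begin{lemma} \label{L:functor}
For $A$ an artinian local ring equipped with a local homomorphism $\gotho_L \to A$, the
local $\gotho_L$-homomorphisms $\calP_{L/K} \to A$ correspond to the homomorphisms
$\chi: L^*/K^* \to 1 + \gothm_A$ such that $a \mapsto a \chi(a)$ (with $0 \mapsto 0$) is
additive on $\gotho_L$. The point $y=0$ corresponds to $\chi=1$. Moreover,
$\kappa\ps{y}/(\ol{F})$ is truncated.
\end{lemma}
\begin{proof}
A zero of $F$ in $\gothm_A^n$ amounts to an $\gotho_K$-homomorphism $j: \gotho_L \to A$,
congruent to the structure map modulo $\gothm_A$, and an element $w = 1+y_1$ of
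$1 + \gothm_A$, such that $j(\pi_L) = \pi_L w$ and $j(u_0) = u_0 w^{-e}$. Given these, put
$\chi(a \pi_L^i) = a^{-1} j(a) w^i$ for $a \in \gotho_L^*$; the last condition says that
$\chi(\pi) = 1$. This construction is reversible. If $A$ is a $\kappa$-algebra, then $j$
factors through $l$. Hence $\kappa\ps{y}/(\ol{F})$ is a local ring of
$(l \otimes_k \kappa)[w]/(w^e - \ol{u}_0^{-1} \otimes \ol{u}_0)$, and
Lemma~\ref{L:truncated}(b) applies.
\end{proof}

\begin{defn}
A \emph{presentation} of $L/K$ is an isomorphism
\[
\calP_{L/K} \otimes_{\gotho_L} \gotho_M \cong
\gotho_M\ps{y_1, \dots, y_n}/(F_1, \dots, F_n),
\]
for some finite $M/L$ and some $n$, under which $\chi = 1$ corresponds to $y=0$.
Those of Definition~\ref{D:taylor} are called \emph{standard}. For any presentation,
$\gotho_M\ps{y}$ is finite free over $\gotho_M\ps{F}$, so
\[
W^r = \{y \in \BB^\circ: v(F(y)) \geq r\}
\]
is an affinoid, finite flat over $B(r)$. Let $V^r$ be the connected component of the
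origin in $W^r$, and let $h^r: \ol{V^r} \to \Aff^n_\kappa$ be the reduction of
$\pi^{-r} F$.
\end{defn}

\begin{remark} \label{R:zeros}
The zeros of $F$ in $\BB^\circ$ are the $K$-embeddings $\sigma: L \to C$ for which
$\chi(a) = \sigma(a)/a$ takes values in $1 + \gothm_C$. Since $(y)$ is the ideal cutting
out $\chi=1$, the point $\sigma$ lies in $B(s)$ if and only if
$v(\sigma(a)/a - 1) \geq s$ for all $a \in L^*$.
For a standard presentation, \eqref{eq:close} with $R'=R$ and $\varpi = t$ shows that
$y \mapsto \xi \cdot y$ identifies $V^r$ with the component of $\xi$ in $Y^r$.
The other components of $Y^r$ are its Galois conjugates.
\end{remark}

\begin{lemma} \label{L:independent}
The following do not depend on the presentation: the pointed scheme $(h^r)^{-1}(0)$,
whether $h^r$ is homogeneous, and the set of zeros of $F$ in $V^r$. The last is the
$G_K^r$-orbit of the inclusion $L \to C$.
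\end{lemma}
\begin{proof}
Given presentations $F(y)$ and $F'(y')$ over a common $M$, express each set of variables
in terms of the other, as $y' = \beta(y)$ and $y = \beta'(y')$ with
$\beta(0) = \beta'(0) = 0$. The tuples $(F(y), y' - \beta(y))$ and
$(F'(y'), y - \beta'(y'))$ minimally generate the same ideal of $\gotho_M\ps{y,y'}$, so
they differ by an invertible matrix. They thus define the same affinoid, whose component
at the origin is both $V^r \times B(r)$ and $V'^r \times B(r)$. The matrix has constant
reduction on this component, so $h^r \times \mathrm{id}$ and $h'^r \times \mathrm{id}$
differ by a linear automorphism of the target. This gives the first assertion, once we
note that $h \times \mathrm{id}$ is homogeneous if and only if $h$ is (take constants of
the form $(c,0)$). The second follows from Remarks~\ref{R:as} and~\ref{R:zeros}.
\end{proof}

\subsection{Taylor transport}

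In equal characteristic, the Taylor isomorphism moves the field of constants, and so moves
any point of $V^r$ to any other. In mixed characteristic the constants cannot be moved
freely. However, Lemma~\ref{L:lift} deforms any finite extension of $K$ along $V^r$, and
the resulting error is small enough to vanish in the reduction.

\begin{defn}
A \emph{chart of radius $r$} is a tuple $P \in \gothm_M[z]^n$, for some finite $M/L$,
which satisfies $P(0)=0$ and induces an isomorphism $\BB \to V^r$.
\end{defn}

\begin{prop} \label{P:transport}
If a standard presentation admits a chart of radius $r$, then $h^r$ is homogeneous.
\end{prop}
\begin{proof}
Let $P$ be the chart, and enlarge $M$ to contain $\pi^r$. Then
$H = \pi^{-r} F \circ P$ lies in $\gotho_M\ps{z}^n$, and $P$ identifies $\ol{H}$ with
$h^r$. Take $R', \varpi, \xi'$ as in Lemma~\ref{L:lift}. Along $\xi'$, lift $P$ to
$\tilde{P} \in \varpi R'[z]^n$ with $\tilde{P}(0)=0$, lift $H$ to
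$\tilde{H} \in R'\ps{z}^n$, and lift $\pi^r$ to an element $\lambda$ which is a unit times a
positive power of $\varpi$. Put
\[
E = \Phi(\tilde{P}) - f - \lambda \tilde{H} \in R'\ps{z}^n.
\]
The coefficients of $E$ are divisible by $\varpi$, because $\Phi(0) = f$. They are
killed by $\xi'$, because $F \circ P = \pi^r H$. Since $R'/(f) = \gotho_M$ is a domain in
which $\varpi \neq 0$, they lie in $\varpi \cdot (f)$.

Given $c \in \gotho_C^n$, Lemma~\ref{L:lift} provides a point $b$ in the component of
$\xi'$ in $Y'^r$ with $b(f) = \pi^r c$. Its restriction to $R$ is $\xi \cdot y_b$ for
some $y_b \in V^r$. Put $P' = y_b * b(\tilde{P}) \in \gothm_C[z]^n$. Since
$b(\Phi)(y) = F(y_b * y)$, we have
\[
F \circ P' = \pi^r c + b(\lambda) b(\tilde{H}) + b(E).
\]
The coefficients of $b(E)$ have valuation greater than $r$. By \eqref{eq:close},
$b(\lambda)/\pi^r \equiv 1$ and $b(\tilde{H}) \equiv H$ modulo $\gothm_C$. Hence
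$\pi^{-r} F \circ P'$ has integral coefficients and reduces to $\ol{H} + \ol{c}$.
In particular $P'$ maps $\BB$ into $W^r$, and so into $V^r$ because $P'(0) = y_b$.
The reduction $\tau$ of $P^{-1} \circ P': \BB \to \BB$ satisfies
$\ol{H} \circ \tau = \ol{H} + \ol{c}$.
\end{proof}

\subsection{The structure of the Abbes-Saito spaces}

\begin{theorem} \label{T:polydisc}
There exist rational numbers $0 = r_0 < r_1 < \dots < r_m$ and types
\[
q^{(0)} \succ q^{(1)} \succ \dots \succ q^{(m)} = (1,1,\dots),
\]
depending only on $L/K$, with the following properties. Put $r_{m+1} = \infty$, take any
presentation, and suppose $r_j < r \leq r_{j+1}$.
\begin{enumerate}
\item[(a)] There is a chart of radius $r$. In particular, $V^r$ is a closed polydisc.
\item[(b)] The reduction $\ol{V^r}$ is a vector group, and $h^r$ is an isogeny onto
$\GG_a^n$ of degree $N(r) = \prod_i q_i^{(j)}$.
\item[(c)] If $r < r_{j+1}$, the coordinate ring of $\ker h^r$ is truncated of type
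$q^{(j)}$. If $r = r_{j+1}$, its local ring at the identity is truncated of type
$q^{(j+1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that the presentation is standard. We inductively construct $r_j$ and a
polynomial map $P_j$ with $P_j(0)=0$, which restricts to an open immersion
$\BB^\circ \to \BB^\circ$, such that:
\begin{itemize}
\item $V^r \subseteq P_j(\BB^\circ)$ for all $r > r_j$;
\item $H^{(j)} = \pi^{-r_j} F \circ P_j$ lies in $\gotho_M\ps{z}^n$ for some $M$, and
$\kappa\ps{z}/(\ol{H^{(j)}})$ is truncated of some type $q^{(j)}$.
\end{itemize}
By Lemma~\ref{L:functor}, we may start with $P_0$ the identity.

Given $P_j$, apply Lemma~\ref{L:prepare} to $H^{(j)}$ to obtain $\phi$ and $\Theta$. Then
apply Lemma~\ref{L:dilate} to $\Theta \cdot (H^{(j)} \circ \phi)$, and put
$r_{j+1} = r_j + \epsilon$. For $r = r_j + \eta$ with $0 < \eta \leq \epsilon$, put
\begin{equation} \label{eq:chart}
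P = P_j \circ \phi \circ \Delta_\eta.
\end{equation}
By Lemma~\ref{L:dilate}(b), $P(\BB) = P_j(\BB^\circ) \cap W^r$. This set is connected and
contains $V^r$, so it equals $V^r$, and $P$ is a chart. In this chart,
$h^r = \ol{\Theta}(0)^{-1} h$ for $h$ as in Lemma~\ref{L:dilate}(a). The degree
$\prod_i q_i^{(j)}$ of $V^r \to B(r)$ is the number of points in its fibre over $0$, which
is $N(r)$. By Propositions~\ref{P:transport} and~\ref{P:group}, $h^r$ is an isogeny of
vector groups. This proves (a), (b), and the first part of (c).

If $q^{(j)} = (1,1,\dots)$, then $\epsilon = \infty$ and we stop. Otherwise $z_1$ has weight
less than $1$. It occurs in the prepared tuple, because the origin is a simple zero of $F$;
hence $\epsilon < \infty$. Let $P_{j+1}$ be the chart of radius $r_{j+1}$. By
Lemma~\ref{L:truncated}(a), the local ring of $\ker h^{r_{j+1}}$ at the identity is
truncated. By Lemma~\ref{L:dilate}(c), its type $q^{(j+1)}$ is strictly below $q^{(j)}$.
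For $r > r_{j+1}$, the connected affinoid $P_{j+1}^{-1}(V^r)$ reduces into the finite set
$\ker h^{r_{j+1}}$, so it lies in $\BB^\circ$ by Remark~\ref{R:constant}. This completes the
inductive step. The process stops because the types strictly decrease.

By Lemma~\ref{L:independent}, we now know that $h^r$ is homogeneous for every $r$ and every
presentation, so the same induction applies to any presentation. By (c) and
Lemma~\ref{L:independent}, the $r_j$ and $q^{(j)}$ do not depend on any choices.
\end{proof}

We recover the theorem on graded pieces proved in \cite[\S 3.5]{kedlaya} and
\cite{saito-cc} in equal characteristic, and in \cite{saito3} in general.

\begin{cor}
Suppose that $L/K$ is Galois with group $G$, and put $G^{r+} = \bigcup_{s>r} G^s$.
Then $G^r/G^{r+}$ is the group of components of $\ker h^r$. In particular, it is an
elementary abelian $p$-group.
\end{cor}
\begin{proof}
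Both groups are trivial unless $r = r_j$ for some $j$. The group $G_K^r$ acts semilinearly on
$V^r \subseteq Y^r$. As it lies in the wild inertia group, it acts on $\ol{V^r}$ by
$\kappa$-automorphisms over $\GG_a^n$, and these are translations by
Proposition~\ref{P:group}. This gives a homomorphism $G^r \to (\ker h^r)(\kappa)$, taking
$\sigma$ to the reduction of the point $\sigma \in V^r$. It is surjective because by
flatness, each zero of $h^r$ lifts to a zero of $F$. Its kernel consists of the zeros of $F$
in $P_j(\BB^\circ)$, which are those in $V^s$ for $r_j < s \leq r_{j+1}$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{T:polydisc} computes the filtration by a Newton polygon procedure,
with no normalization of integral models. If $N(r) = p^a$ for small $r$, there are at most
$a^2$ steps, because $\sum_{b=1}^a \sum_i \log_p \min\{q_i, p^b\}$ drops at each one.
\end{remark}

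\section{Herbrand functions}

In this section, we define the Herbrand functions and derive the analogues of the
classical results about them.

\subsection{Hilbert's formula}

\begin{defn}
With notation as in Theorem~\ref{T:polydisc}, put $q_i(r) = q_i^{(j)}$ for
$r \in (r_j, r_{j+1}]$. The \emph{Herbrand functions} of $L/K$ are
\[
\psi_i(r) = \int_0^r \frac{ds}{q_i(s)} \qquad (i = 1, 2, \dots).
\]
They satisfy $\psi_1(r) \leq \psi_2(r) \leq \dots \leq r$, and the product of their slopes
is $1/N(r)$. For $r \geq r_m$, the difference $\delta_i = r - \psi_i(r)$ is constant.
\end{defn}

\begin{defn}
Let $\Omega_{L/K}$ be the module of logarithmic differentials of $\gotho_L$ over $\gotho_K$,
that is, the conormal module of the point $\chi=1$ of $\calP_{L/K}$. It is presented by the
Jacobian matrix $J_0$ of $F$ at the origin. Write it as a sum of cyclic modules whose
annihilators have valuations $d_1 \geq d_2 \geq \cdots$, with $d_i = 0$ for $i$ large.
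The \emph{logarithmic different}, which is the depth of ramification of \cite{hyodo}, is
\[
\delta_{L/K} = v(\mathfrak{D}_{L/K}) - 1 + 1/e.
\]
\end{defn}

\begin{theorem} \label{T:hilbert}
We have
\[
\delta_{L/K} = \sum_i \delta_i = \int_0^\infty \sum_i \left(1 - \frac{1}{q_i(r)}\right) dr.
\]
\end{theorem}
\begin{proof}
Take a standard presentation. The different of a complete intersection is generated by its
Jacobian determinant, here that of $ut^e - \pi, f_1, \dots, f_n$ with respect to $t,u,x$.
Compute instead with the derivations $t \partial_t - eu\partial_u$, $u \partial_u$, and
$\partial_{x_i}$; this multiplies the determinant by $tu$, and the result is
$\pm \pi \det J_0$. Hence $\delta_{L/K} = v(\det J_0) = \sum_i d_i$.

Let $J_j$ be the Jacobian matrix of $H^{(j)}$ at the origin, and put
$\epsilon_j = r_{j+1} - r_j$. By \eqref{eq:chart}, for $j<m$ we have
\begin{equation} \label{eq:jacobian}
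J_j \in J_{j+1} D_j \GL_n(\gotho_M), \qquad
D_j = \diag\left(\pi^{\epsilon_j (1 - 1/q_i^{(j)})}\right)_{i=1}^n.
\end{equation}
The matrix $J_m$ is invertible over $\gotho_M$, because $q^{(m)} = (1,1,\dots)$.
Taking determinants gives the formula.
\end{proof}

\begin{example} \label{ex:hidden}
Take $K = \ol{\FF}_p(a,b)((\pi))$ and integers $0 < A < B$ such that $p^2-1$ divides $pA+B$.
Let $\gotho_L$ be generated by $x_1, x_2$ with
\[
x_1^p + \pi^A x_2 = a, \qquad x_2^p + \pi^B x_1 = b.
\]
Then $e=1$, and $F = (y_1^p + \pi^A y_2, \ y_2^p + \pi^B y_1)$ is a presentation. Its zeros
satisfy $y_1^{p^2} = \pi^{pA+B} y_1$, so they lie in $K^2$, and $L/K$ is Galois with group
$G = (\ZZ/p\ZZ)^2$. The first type is $(p,p)$, and it lasts until $r_1 = pA/(p-1)$. There
$H^{(1)} = (z_1^p + z_2, \ z_2^p + \pi^{B-A} z_1)$. In the coordinates $z_1$ and
$w = z_1^p + z_2$, this generates the ideal $(z_1^{p^2} - \pi^{B-A} z_1, \ w)$. The second type
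is thus $(p^2,1)$, and it lasts until $r_2 = p(A+pB)/(p^2-1)$.

Hence $G^r = G$ for $r \leq r_2$ and $G^r = 1$ afterwards, so the filtration does not detect
$r_1$. Theorem~\ref{T:hilbert} gives
\[
\delta_{L/K} = 2(1-p^{-1}) r_1 + (1-p^{-2})(r_2 - r_1) = A+B,
\]
in agreement with the Jacobian determinant. If $B > A+p+1$, then replacing $(A,B)$ by
$(A+p, B-1)$ changes the different but not the filtered group.
\end{example}

\subsection{Differentials and conductors}

\begin{defn}
The \emph{$i$-th conductor} of $L/K$ is $c_i = \sup\{r: q_i(r) > 1\}$, or $0$ if this set is
empty. Thus $c_1$ is the highest break of $L/K$. Since the types decrease, so does the number
of $i$ with $q_i(r)>1$. Hence $q_i(r) > 1$ if and only if $r \leq c_i$.
\end{defn}

\begin{theorem} \label{T:differentials}
For all $i$, we have
\[
d_1 + \dots + d_i \leq \delta_1 + \dots + \delta_i, \qquad
\left(1 - \frac{1}{p}\right) c_i \leq d_i \leq c_i.
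\]
In particular, the number of Herbrand functions other than the identity is the minimal number
of generators of $\Omega_{L/K}$.
\end{theorem}
\begin{proof}
We may assume $i \leq n$. The sum $d_1 + \dots + d_i$ is minus the least valuation of an
$i \times i$ minor of $J_0^{-1}$. The first inequality thus follows from \eqref{eq:jacobian}
and the Cauchy-Binet formula.

For the second, work over a large enough $\gotho_M$. Put $T_j = \coker J_j$, and let
$d_i(T_j)$ denote the valuations of its elementary divisors, so that $d_i(T_0) = d_i$.
By \eqref{eq:jacobian}, for $j<m$ there is an exact sequence
\[
0 \to \coker D_j \to T_j \to T_{j+1} \to 0.
\]
The minimal number of generators of $T_j$ is the embedding dimension of
$\kappa\ps{z}/(\ol{H^{(j)}})$, which is the number $g_j$ of indices with $q_i^{(j)} > 1$.
Put $\theta = (1-1/p)\epsilon_j$. The module $\coker D_j$ has $g_j$ elementary divisors, all
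with valuation in $[\theta, \epsilon_j]$. Its $\pi^\theta$-torsion is therefore at least as
long as that of $T_j$, and so
\[
T_j[\pi^\theta] \subseteq \coker D_j \subseteq T_j[\pi^{\epsilon_j}].
\]
It follows that $\theta \leq d_i(T_j) - d_i(T_{j+1}) \leq \epsilon_j$ for $i \leq g_j$, while
$d_i(T_j) = 0$ for $i > g_j$. Now sum over those $j$ with $r_{j+1} \leq c_i$.
\end{proof}

Recall that the Swan conductor of a representation $\rho$ of $G_K$ with finite image, in
characteristic zero, is $\Swan(\rho) = \int_0^\infty (\dim \rho - \dim \rho^{G_K^r})\,dr$.
We can now measure the failure of the conductor-discriminant formula.

\begin{cor} \label{C:hyodo}
We have
\[
\delta_{L/K} - \frac{\Swan(\Ind_{G_L}^{G_K} 1)}{[L:K]} =
\int_0^\infty \left( \sum_i \Bigl(1 - \frac{1}{q_i(r)}\Bigr) -
\Bigl(1 - \prod_i \frac{1}{q_i(r)}\Bigr) \right) dr,
\]
and
\[
\int_0^\infty \left(1 - \frac{1}{N(r)}\right) dr \leq \delta_{L/K} \leq
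\left(1 - \frac{1}{p}\right) \int_0^\infty \log_p N(r)\,dr.
\]
Equality holds on the left if and only if $\Omega_{L/K}$ is cyclic, and on the right if and
only if $q_1(r) \leq p$ for all $r$.
\end{cor}
\begin{proof}
All orbits of the normal subgroup $G_K^r$ on $G_K/G_L$ have size $N(r)$, so the Swan conductor
in question is $[L:K] \int_0^\infty (1 - 1/N(r))\,dr$. The first formula thus follows from
Theorem~\ref{T:hilbert}. Its integrand is nonnegative, and vanishes exactly when $q_2(r) = 1$.
Finally, $1 - p^{-a} \leq a(1-1/p)$ for integers $a \geq 0$, with equality exactly when
$a \leq 1$.
\end{proof}

\subsection{Herbrand's theorem}

\begin{defn}
For $L/K$ Galois with group $G$ and $s > 0$, the \emph{lower numbering} is
\[
G_s = \{\sigma \in G: v(\sigma(a)/a - 1) \geq s \mbox{ for all } a \in L^*\}.
\]
For $k$ perfect, this is the group with index $es$ in \cite[Chapter~IV]{serre}.
\end{defn}

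\begin{theorem} \label{T:herbrand}
The following inclusions hold for all $r$.
\begin{enumerate}
\item[(a)] If $L/K$ is Galois with group $G$, and $\Omega_{L/K}$ is generated by $n \geq 1$
elements, then $G_{\psi_n(r)} \subseteq G^r \subseteq G_{\psi_1(r)}$.
\item[(b)] In general, $G_L \cap G_K^r \subseteq G_L^{e \psi_1(r)}$.
\item[(c)] If $[k:k^p] = p^{n-1}$, then $G_L^{e\psi_n(r)} \subseteq G_L \cap G_K^r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a presentation in $n$ variables. Coordinate changes preserve $B(s)$ for $s>0$, and for
$s \geq 0$ we have $B(s + \eta/q_n) \subseteq \Delta_\eta B(s) \subseteq B(s + \eta/q_1)$.
By \eqref{eq:chart},
\begin{equation} \label{eq:sandwich}
B(\psi_n(r)) \subseteq V^r \subseteq B(\psi_1(r)).
\end{equation}
Whenever some $\ol{F}_i$ has a linear term, we may eliminate one variable and one equation.
There is thus a presentation in $n$ variables as soon as $\Omega_{L/K}$ is generated by $n$
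elements. Now (a) follows from \eqref{eq:sandwich}, Remark~\ref{R:zeros}, and
Lemma~\ref{L:independent}.

It suffices to check (b) and (c) in $\Gal(M/K)$, for $M/K$ finite Galois containing $L$.
Expand the elements $g_1, \dots, g_m$ from the proof of Lemma~\ref{L:lift} at $\xi'$, using the
substitution of Definition~\ref{D:taylor} together with
\[
(\varpi, w, X_i) \mapsto (\varpi(1+y'_1),\ w(1+y_1)(1+y'_1)^{-e'},\ X_i + y'_i).
\]
This gives $m$ series $F'(y,y')$. As in Lemma~\ref{L:functor}, $(F(y), F'(y,y'))$ is a
presentation of $M/K$, in which $y$ records the restriction of $\chi$ to $L^*$. Hence
$F'(0,y')$ is a presentation of $M/L$. We may regard $F'$ as having coefficients in
$\calP_{L/K} \otimes \gotho_M$, and so lift it along any presentation $F$ of $L/K$ defined
over $\gotho_L$.

Let $Z$ be the component of the origin in $\{v(F) \geq r, \ v(F') \geq r\}$. It projects into
$V^r$, so by \eqref{eq:sandwich}, $v(y) \geq \psi_1(r)$ on $Z$. Since $\psi_1(r) \leq r$, we get
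$v(F'(0,y')) \geq \psi_1(r)$ on $Z$. Thus $y'$ maps $Z$ into the component of the origin in the
space for $M/L$ of radius $e\psi_1(r)$, in the normalization of $L$. By
Lemma~\ref{L:independent}, this proves (b).

In (c), we may assume that $\psi_n$ is not the identity, by Remark~\ref{R:as}. A tangent vector
to $\calP_{M/K}/\gothm_M \calP_{M/K}$ is determined by a derivation of $k_M$ and the value of
$\chi(\pi_M)$. Hence $\Omega_{M/K}$, and likewise $\Omega_{L/K}$, is generated by $n$ elements.
By Theorem~\ref{T:differentials}, we may therefore take $F$ in $n$ variables with $\ol{F}$ having
no linear terms. The bound on $\Omega_{M/K}$ then forces the linear parts of
$\ol{F'_1}, \dots, \ol{F'_m}$ to be independent, so $\gotho_M\ps{y,y'}/(F')$ is a power series
ring in $n$ variables. In this ring, $F(y)$ is a presentation of $M/K$ and $y$ is a presentation
of $M/L$. By \eqref{eq:sandwich}, $v(y) \geq \psi_n(r)$ implies $v(F(y)) \geq r$, and
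Lemma~\ref{L:independent} gives (c).
\end{proof}

\begin{remark}
For $k$ perfect we may take $n=1$. Then $e\psi_1$ is the classical Herbrand function, and the
inclusions of Theorem~\ref{T:herbrand} are the classical equalities.
\end{remark}

\subsection{Polydiscs as indices}

The loss in Theorem~\ref{T:herbrand} comes from replacing a polydisc by a ball. In equal
characteristic, the polydiscs lie in a space attached canonically to $L$, so we can keep them.

\begin{hypothesis}
In this subsection, assume that $K$ has characteristic $p$ and that $[k:k^p] = p^{n-1}$ is finite.
Replace $C$ by a maximal immediate extension; this is again algebraically closed, and the change
does not affect connected components.
\end{hypothesis}

\begin{defn}
The \emph{generic polydisc} $\DD_L$ is the set of embeddings $j: L \to C$ for which
$\nu(j) = \inf_{a \in L^*} v(j(a)/a - 1)$ is positive. Its \emph{origin} is the inclusion.
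Let $b_2, \dots, b_n \in \gotho_L$ lift a $p$-basis of $l$. The coordinates
\[
y_1 = j(\pi_L)/\pi_L - 1, \qquad y_i = j(b_i) - b_i \quad (i > 1)
\]
identify $\DD_L$ with $\BB^\circ$, in such a way that $\nu(j) = v(y)$. Indeed, the Taylor series
for the $p$-basis $\pi_L, b_2, \dots, b_n$ gives an embedding with prescribed coordinates
(compare \cite[\S 2.2]{kedlaya}). It is the only one because
$\gotho_L = \gotho_L^{p^a}[\pi_L, b]$ for all $a$. Write $B_L(s) = \{j: \nu(j) \geq s\}$.

Restriction $F: \DD_L \to \DD_K$ is given by $n$ series in $\gotho_L\ps{y}$. The same existence
and uniqueness hold over artinian rings, so by Lemma~\ref{L:functor}, $F$ is a presentation of
$L/K$. In particular, $F$ is finite, flat, and surjective.
\end{defn}

\begin{defn}
Let $\Gamma$ be the group of automorphisms $\gamma$ of $C$ such that $v(\gamma(a)/a - 1) > 0$ for
all $a \in C^*$, and $\gamma|_K \in \DD_K$. Using an orthogonal basis of $L$ over $K$, we see that
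$\gamma|_L \in \DD_L$. The group $\Gamma$ acts on $\DD_L$ by $j \mapsto \gamma \circ j$, compatibly
with $F$; in coordinates, this is $y \mapsto y(\gamma|_L) * \gamma(y)$. Since $\gamma$ is trivial on
$\kappa$, it acts by a $\kappa$-automorphism on the reduction of any affinoid which it preserves.
\end{defn}

\begin{lemma} \label{L:transitive}
The group $\Gamma$ acts transitively on $\DD_L$.
\end{lemma}
\begin{proof}
Restriction maps have finite nonempty fibres, so any $j \in \DD_L$ extends to an embedding of
$K^{\sep}$ with $v(j(a)/a-1) > 0$ for all $a \neq 0$. Then $C$ is a maximal immediate extension
both of $K^{\sep}$ and of $j(K^{\sep})$. For a field with divisible value group and algebraically
closed residue field, such an extension is unique up to isomorphism \cite[Theorem~5]{kaplansky}.
Hence $j$ extends to an isometric automorphism of $C$, which lies in $\Gamma$ because $C/K^{\sep}$
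is immediate.
\end{proof}

\begin{defn}
A \emph{level} for $L$ is an admissible open subset $V$ of $\DD_L$, containing the origin and
isomorphic to $\BB$, with the following properties. Every $\gamma \in \Gamma$ with
$\gamma|_L \in V$ preserves $V$; and for some vector group structure on $\ol{V}$, the group
$\Gamma_V$ of these $\gamma$ acts by translations. For example, $B_L(s)$ is a level for each
$s \in \QQ_{>0}$.
\end{defn}

\begin{theorem} \label{T:levels}
For $U$ a level for $K$, let $\psi_{L/K}(U)$ be the component of the origin in $F^{-1}(U)$.
\begin{enumerate}
\item[(a)] The set $\psi_{L/K}(U)$ is a level for $L$, and $F$ maps it onto $U$. For an
intermediate field $L'$, we have $\psi_{L/K} = \psi_{L/L'} \circ \psi_{L'/K}$.
\item[(b)] If $L/K$ is Galois and $s \in \QQ_{>0}$, then $\varphi_{L/K}(s) = F(B_L(s))$ is a level
for $K$, and $\psi_{L/K}(\varphi_{L/K}(s)) = B_L(s)$.
\end{enumerate}
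\end{theorem}
\begin{proof}
We use twice that a reduced affinoid $X$ over $C$ with $\ol{X} \cong \Aff^n$ is isomorphic to $\BB$.
Indeed, lifting the coordinates gives a map $X \to \BB$, which is finite because its reduction is
\cite[\S 6.3.5]{bgr}. By the Grauert-Remmert theorem \cite[\S 6.4.1]{bgr}, it is also finite on
power-bounded functions, so it is an isomorphism by Nakayama's lemma.

For (a), put $V = \psi_{L/K}(U)$. It is finite flat over $U$, so surjects onto it. If
$\gamma|_L \in V$, then $\gamma$ preserves $U$ and permutes the components of $F^{-1}(U)$, so it
preserves $V$. By Lemma~\ref{L:transitive}, $\Gamma_V$ acts transitively on the points of the
reduced connected scheme $\ol{V}$, which is therefore smooth and irreducible. Since $\Gamma_V$ acts
on $\ol{U}$ transitively and by translations, the finite map $\ol{V} \to \ol{U}$ is homogeneous.
Proposition~\ref{P:group} now shows that $V$ is a level. The formula for towers is immediate.

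For (b), put $V = B_L(s)$ and $U = F(V)$. The wild inertia subgroup of $G$ acts on $\DD_L$ by
$j \mapsto j \circ \sigma$, simply transitively on the fibres of $F$; its order is $\deg F$, so $F$
is a torsor under it. The set $U$ is admissible open, as the image of an affinoid under a flat map
\cite[Corollary~5.11]{bl}. Its preimage is the union of the balls $V \circ \sigma$, any two of which
are equal or disjoint. Hence $V$ is a component of $F^{-1}(U)$, and $U = V/G_s$ is affinoid.

The ring $\kappa[\ol{V}]$ is finite over its subring $\kappa[\ol{U}]$, which is stable under
$\Gamma_V$ and hence under all translations. A translation-stable subalgebra of the coordinate ring
of a vector group is a Hopf subalgebra. Thus $\ol{U}$ is a vector group of dimension $n$ on which
$\Gamma_V$ acts by translations, and $U \cong \BB$.

It remains to treat an arbitrary $\gamma$ with $\gamma|_K \in U$. After multiplying by an element of
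$\Gamma_V$, we may assume that $\gamma$ fixes $K$, so that $\sigma = \gamma|_L$ lies in $G$. For
$j \in V$, put $j' = \gamma \circ j \circ \sigma^{-1}$, so that $F(j') = \gamma \circ F(j)$. Then
\[
\frac{j'(a)}{a} - 1 = \gamma\left( \frac{j(\sigma^{-1} a)}{\sigma^{-1} a} - 1 \right)
\qquad (a \in L^*).
\]
Modulo elements of valuation greater than $s$, the map $a \mapsto j(a)/a - 1$ is a homomorphism which
kills $1 + \gothm_L$, and we have $\sigma^{-1}(a)/a \in 1 + \gothm_L$. Hence $j'$ lies in $V$ and has
the same reduction as $j$. The same applies to $\gamma^{-1}$, so $\gamma$ preserves $U$ and acts
trivially on $\ol{U}$.
\end{proof}

\begin{defn}
Suppose that $L/K$ is Galois with group $G$. For $V$ a level for $L$, put $G_V = G \cap V$. This is a
subgroup, namely the image of the group of elements of $\Gamma_V$ which fix $K$. For $U$ a level for
$K$, put $G^U = G_{\psi_{L/K}(U)}$.
\end{defn}

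\begin{cor} \label{C:exact}
Suppose that $L/K$ is Galois with group $G$. Let $G'$ be a subgroup with fixed field $L'$, and let $U$
be a level for $K$.
\begin{enumerate}
\item[(a)] We have $G^r = G^{B_K(r)}$ and $G_s = G^{\varphi_{L/K}(s)}$.
\item[(b)] We have $G' \cap G^U = (G')^{\psi_{L'/K}(U)}$.
\item[(c)] If $G'$ is normal, then $G^U G'/G' = (G/G')^U$ and
$G_s G'/G' = (G/G')_{\varphi_{L/L'}(s)}$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows from Lemma~\ref{L:independent} and Theorem~\ref{T:levels}(b), and (b) follows from
the formula for towers. For (c), restriction to $L'$ maps $\psi_{L/K}(U)$ onto $\psi_{L'/K}(U)$, and
$B_L(s)$ onto $\varphi_{L/L'}(s)$. Any point of $\DD_L$ above an element of $G/G'$ fixes $K$, so it
lies in $G$.
\end{proof}

\subsection{Remaining questions}

In mixed characteristic, the polydiscs $V^r$ lie in a space which depends on a presentation. This is
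why we obtain Theorem~\ref{T:herbrand} there, but not Corollary~\ref{C:exact}.

\begin{question}
Is there a canonical generic polydisc in mixed characteristic for which Theorem~\ref{T:levels} holds?
A natural candidate is a tube around the diagonal in the product of $\gotho_K$ with Fontaine's ring
$A_{\inf}$.
\end{question}

In equal characteristic, $c_1$ is the differential highest break, in the sense of \cite{kedlaya}, of
the permutation representation of $L/K$ \cite{xiao}. We do not have a comparable description of
$c_2, c_3, \dots$.

\begin{question}
Can the higher conductors be read off from the radii of convergence of the associated
$\nabla$-module with respect to several derivations? For a covering of varieties, how do they vary
with the choice of a boundary divisor?
\end{question}

\end{document}
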